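\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fD}{{\mathfrak D}}
\newcommand{\wt}[1]{\widetilde{#1}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
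\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[The inverse different and a curve]{The square root of the inverse different and the curve $Y^e=X(1-X)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F_\pi$ be a tame $G$-Galois algebra over a number field, whose
inverse different is the square of an ideal $A_\pi$. Agboola, Burns,
Caputo and Kuang have shown that the classes of $A_\pi$ and of the
ring of integers in $\Cl(\Z G)$ differ by a class built from the signs
of symplectic Galois-Jacobi sums. We give a short proof of their
theorem that uses neither resolvents nor the group logarithm. The
units that the proof requires are constructed in the commutative group
rings of the inertia groups, from Stickelberger's theorem and from the
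Frobenius endomorphism of the curve $Y^e=X(1-X)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Fix a number field $F$, a finite group $G$, and a $G$-Galois algebra
$F_\pi/F$ that is at most tamely ramified. By a theorem of E. Noether,
the ring of integers $O_\pi$ of $F_\pi$ is locally free over $\Z G$.
M. Taylor \cite{T81} proved that its class in the locally free class
group $\Cl(\Z G)$ is the Cassou-Nogu\`es-Fr\"ohlich root number class:
\begin{equation}\label{E:taylor}
(O_\pi)=W(F_\pi/F).
\end{equation}

A prime with ramification index $e$ occurs in the different to the
power $e-1$. The inverse different is therefore the square of a
fractional ideal $A_\pi$ exactly when all finite primes have odd
ramification index. In that case $A_\pi$ is locally free as well, and
one may compare $(A_\pi)$ with $(O_\pi)$. The two classes agree if
$|G|$ is odd, by work of B. Erez \cite{E91}. They also agree if all
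decomposition groups are abelian, by work of L. Caputo and S. Vinatier
\cite{CV}. Erez conjectured that $(A_\pi)=W(F_\pi/F)$ in general.

The tame case was settled by A. Agboola, D. Burns, L. Caputo and
Y. Kuang. From the signs of local Galois-Jacobi sums at symplectic
characters they constructed a class $\cJ^*_\infty(F_\pi/F)\in\Cl(\Z G)$
(see Definition \ref{D:class} below), and they proved the following
result \cite[Theorem 1.5]{ABCK}.

\begin{theorem}\label{T:main}
For every tame $G$-Galois algebra $F_\pi/F$ for which $A_\pi$ exists,
\[
(A_\pi)-(O_\pi)=\cJ^*_\infty(F_\pi/F).
\]
Equivalently, by \eqref{E:taylor},
$(A_\pi)=W(F_\pi/F)+\cJ^*_\infty(F_\pi/F)$.
\end{theorem}

The argument of \cite{ABCK} represents $(A_\pi)-(O_\pi)$ by
resolvends, and compares these with Galois-Gauss sums by means of
\cite[Chapter IV, Theorems 30 and 31]{Fr83}, which are the core of the
proof of \eqref{E:taylor}. It then applies the theorem of
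Cassou-Nogu\`es and Taylor on Adams operators and Taylor's fixed point
theorem for group determinants, both of which rest on the group
logarithm. Kuang \cite{K} has given a second proof, modelled on
\cite{E91}, which also treats some wildly ramified extensions. It too
relies on the fixed point theorem.

The purpose of this paper is to prove Theorem \ref{T:main} without any
of these results; \eqref{E:taylor} serves only to pass from the first
formula to the second. The starting point is that the Galois-Jacobi
sum at a place $v$ depends only on the restriction of a character to
the inertia group $I$. This group is cyclic of odd order $e$, so the
second Adams operator merely permutes its characters, and the
Galois-Jacobi sum is a product of inverses of classical Jacobi sums,
up to sign. We then need one unit of the \emph{commutative} ring
$\Z_\ell I$ for each prime $\ell$.
\begin{itemize}
\item If $v\mid\ell$, a diagonal map carries the completion of $A_\pi$
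onto that of $O_\pi$. By Stickelberger's theorem, its determinant
differs from the Jacobi sums by units, and in an unramified extension
every unit is a norm.
\item If $v\nmid\ell$, the dual of the $\ell$-adic Tate module of the
curve $Y^e=X(1-X)$ over the residue field has a single generator over
$\Z_\ell I$. Frobenius multiplies this generator by the required unit.
\end{itemize}
Apart from Fr\"ohlich's description of $\Cl(\Z G)$, Stickelberger's
theorem and standard facts about local fields, the only input is the
classical theory of Jacobians, in particular Weil's trace formula for
curves.

Several of the ideas are borrowed. Dividing a representative of a
class by a global Gauss or Jacobi sum is Fr\"ohlich's strategy, and is
common to \cite{E91,CV,ABCK}. Our Propositions \ref{P:p} and \ref{P:l}
take the place of \cite[Proposition 6.6]{ABCK}. The closest
predecessor of our argument is \cite{CV}, which also uses classical
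Jacobi sums, Stickelberger's theorem and units of $\Z_\ell I$. There
the residue field contains the $e$-th roots of unity, so that the
Jacobi sums can be written down as values of an element of $\Z I$. The
curve is what allows us to remove this restriction. That Jacobi sums
are Frobenius eigenvalues goes back to Davenport and Hasse \cite{DH}.
Their interpolation by a unit acting on a group ring module of rank
one is an idea of Y. Ihara \cite{Ih} and G. Anderson \cite{An}; see
also \cite[Lemma 4.0.2]{Ar}. We prove directly the small part of this
theory that we need.

Classical Jacobi sums also make the signs easy to compute. The
following formula replaces the analysis of root numbers in
\cite[Sections 7 and 8]{ABCK}.

\begin{proposition}\label{P:sign}
For an irreducible symplectic character $\chi$ of $G$, the sign of the
Galois-Jacobi sum $J^*_v(\chi)$ is $(-1)^{r_v(\chi)}$. Here $r_v(\chi)$
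counts, with multiplicity, the ramified irreducible constituents of
the restriction of $\chi$ to a decomposition group at $v$.
\end{proposition}

For completeness, we use this to recover the counterexamples to Erez's
conjecture that are given, for imaginary quadratic $F$, in
\cite[Theorem 1.7]{ABCK}. Let $H_{4\ell}$ denote the generalised
quaternion group of order $4\ell$.

\begin{theorem}\label{T:ce}
Suppose that the ideal class group of $F$ has an element of order $4$,
and let $\ell\equiv3\pmod4$ be a sufficiently large prime. Then $F$ has
infinitely many tame $H_{4\ell}$-extensions for which $A_\pi$ exists
and $(A_\pi)\neq(O_\pi)$.
\end{theorem}

The paper is arranged as follows. Section \ref{S:cl} recalls the
description of $\Cl(\Z G)$. In Section \ref{S:sums} we express
Galois-Jacobi sums through classical Jacobi sums. Sections \ref{S:p}
and \ref{S:l} construct the units described above, and Section
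\ref{S:proof} completes the proof of Theorem \ref{T:main}. Proposition
\ref{P:sign} and Theorem \ref{T:ce}, which that proof does not use,
are established in Section \ref{S:ce}.
\medskip

\noindent\textbf{Notation and conventions.}
The absolute Galois group of a field $K$ is $\Omega_K=\Gal(K^c/K)$. We
put $\Z_\infty=\Q_\infty=\R$, and for each place $\ell\le\infty$ of
$\Q$ we regard $\Q^c$ as a subfield of $\Q_\ell^c$ by a fixed
embedding. The valuation $\ord_p$ of $\Q_p^c$ satisfies $\ord_p(p)=1$,
and $\{x\}$ is the fractional part of $x\in\Q$.

For a finite group $\Gamma$, the symbols $\Irr(\Gamma)$,
$\Symp(\Gamma)$ and $R_\Gamma$ denote the irreducible, irreducible
symplectic and virtual characters over $\Q^c$. The inner product on
$R_\Gamma$ is $(-,-)$, and $V_\chi$ is a representation affording the
character $\chi$. The second Adams operator is given by
$(\psi_2\chi)(\gamma)=\chi(\gamma^2)$.

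\section{Locally free class groups}\label{S:cl}

Let $K$ be $\Q$ or one of its completions, and set
\[
\cH(K):=\Hom_{\Omega_K}(R_G,(K^c)^\times).
\]
An automorphism $\alpha$ of a finitely generated $KG$-module $V$ has a
determinant $\Det(\alpha)\in\cH(K)$, defined by
\[
\Det(\alpha)(\chi):=\det\bigl(\alpha\mid\Hom_{G}(V_\chi,V\otimes_KK^c)\bigr).
\]
A unit $u$ of $KG$ acts on $KG$ by right multiplication, and then
$\Det(u)(\chi)=\det(u\mid V_\chi)$. If $D$ is a subgroup of $G$ and
$\alpha$ is an automorphism of a $KD$-module, then Frobenius
reciprocity gives
\begin{equation}\label{E:ind}
\Det(\Ind_D^G\alpha)(\chi)=\Det(\alpha)(\chi|_D).
\end{equation}

We use Fr\"ohlich's Hom-description in the following form (see
\cite[Chapter I, Section 2, and Chapter II, Lemma 2.1]{Fr83}).

\begin{theorem}\label{T:hom}
\textup{(a)} There is an isomorphism
\[
\Cl(\Z G)\simeq
\frac{\prod'_{\ell\le\infty}\cH(\Q_\ell)}
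{\cH(\Q)\cdot\prod_{\ell\le\infty}\Det(\Z_\ell G^\times)},
\]
where the product in the numerator is restricted with respect to the
subgroups $\Det(\Z_\ell G^\times)$.

\textup{(b)} Let $P$ and $P'$ be locally free $\Z G$-lattices spanning
the same $\Q G$-module $V$. For each $\ell$, let $\alpha_\ell$ be an
automorphism of $V\otimes\Q_\ell$ carrying $P\otimes\Z_\ell$ onto
$P'\otimes\Z_\ell$, with $\alpha_\ell=1$ for $\ell=\infty$ and for
almost all $\ell$. Then $(\Det(\alpha_\ell))_\ell$ represents
$(P')-(P)$.

\textup{(c)} The group $\Det(\R G^\times)$ consists of those
$h\in\cH(\R)$ that are positive on $\Symp(G)$. \qed
\end{theorem}

\section{Galois-Jacobi sums and classical Jacobi sums}\label{S:sums}

Throughout Sections \ref{S:sums}--\ref{S:l} we fix finite extensions
$L\subseteq E$ of $\Q_p$ in $\Q_p^c$, with $E/L$ tame and Galois. We
write $D=\Gal(E/L)$, and we assume that the inertia group $I$ has odd
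order $e$. Let $k$ be the residue field of $L$, of order $q=p^f$. Let
$L_d/L$ be the unramified extension of degree $d$, and $k_d$ its
residue field.

Put $E_0=E^I$, and choose a uniformiser $\Pi$ of $E$ with
$\Pi^e\in E_0$. The character $\theta(s)=s(\Pi)/\Pi$ generates the
group $\Irr(I)$. We use its reduction to identify $I$ with
$\mu_e(k^c)$, so that $\theta$ becomes the restriction of the
Teichm\"uller character $\omega$ of $(k^c)^\times$. Let $t\in D$ be a
lift of the arithmetic Frobenius. Then $tst^{-1}=s^q$ for $s\in I$.

By an \emph{orbit} we mean an orbit of $\xi\mapsto\xi^q$ on $\Irr(I)$.
If the orbit of $\xi$ has length $d=d(\xi)$, then the stabiliser of
$\xi$ in $D$ is $D_d=\Gal(E/L_d)$. The group $D_d/\ker\xi$ is abelian,
since it is cyclic modulo a central subgroup. By Clifford theory, each
$\chi\in\Irr(D)$ that contains $\xi$ therefore satisfies
\begin{equation}\label{E:cliff}
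\chi=\Ind_{D_d}^D\lambda,\qquad
\chi|_I=\xi+\xi^q+\dots+\xi^{q^{d-1}},
\end{equation}
for some linear character $\lambda$ of $D_d$ extending $\xi$.

Suppose that $a$ is a function from $\Irr(I)$ to a multiplicative
abelian group, constant on orbits. For $\chi\in R_D$ we set
\[
a[\chi]:=\prod_{\xi}a(\xi)^{(\chi|_I,\,\xi)},
\]
where $\xi$ runs over representatives of the orbits. For example, if
$u\in\Z_\ell I^\times\subseteq\Z_\ell D^\times$, then
\begin{equation}\label{E:nu}
\Det(u)(\chi)=n_u[\chi],\qquad\text{where}\quad
n_u(\xi):=\prod_{i=0}^{d(\xi)-1}\xi^{q^i}(u).
\end{equation}

We next recall the adjusted Galois-Gauss sum (see \cite[Chapter I,
Section 5, and Chapter IV, Section 1]{Fr83}). Linear characters are
regarded as characters of $L^\times$ by means of the Artin map. Let
$\varepsilon_L$ be the standard additive character of $L$, let $\varpi$
be a uniformiser of $L$, and let $c$ generate $\varpi\fD_{L/\Q_p}$,
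where $\fD_{L/\Q_p}$ is the different. Then
$\varepsilon(x):=\varepsilon_L(x/c)$ defines a non-trivial additive
character of $k$. The Galois-Gauss sum $\tau(L,-)$ is a homomorphism
$R_D\to(\Q^c)^\times$, and is inductive in degree zero. Its value at a
linear character $\lambda$ is
\[
\tau(L,\lambda)=
\begin{cases}
\lambda(c)^{-1}\sum_{x\in k^\times}\lambda(x)\varepsilon(x)
&\text{if $\lambda$ is ramified;}\\
\lambda(\varpi/c)&\text{if $\lambda$ is unramified.}
\end{cases}
\]
The adjusted sum is $\tau^*=\tau y^{-1}z$, where
$y(L,\chi)=\det(-t\mid V_\chi^I)$ and $z(L,\chi)=\det_\chi(c)$.
Following \cite[Definition 6.4]{ABCK}, the \emph{adjusted Galois-Jacobi
sum} is
\[
J^*(E/L,\chi):=\tau^*(L,\psi_2\chi)\cdot\tau^*(L,\chi)^{-2}.
\]
(The factor $z$ cancels here, because $\det_{\psi_2\chi}=\det_\chi^2$.)

\begin{definition}\label{D:jac}
Let $\xi\in\Irr(I)$ and $d=d(\xi)$. Define a character $\wt\xi$ of
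$k_d^\times$ by
\[
\wt\xi(x):=\xi(Y^{1-q^d}),\qquad\text{where $Y\in k^c$ and $Y^e=x$}.
\]
This does not depend on $Y$, as $\xi^{q^d}=\xi$. Set
\[
g(\xi):=-\sum_{x\in k_d^\times}\wt\xi(x)\,\varepsilon(\Tr_{k_d/k}x),
\qquad
j(\xi):=\frac{g(\xi)^2}{g(\xi^2)}.
\]
\end{definition}

If $\xi=\theta^a$, then $\wt\xi=\omega^{-a(q^d-1)/e}$; in particular,
$\wt\xi$ has the same order as $\xi$. The substitution $x\mapsto x^q$
shows that $g$ and $j$ are constant on orbits. We have $j(\1)=1$. If
$\xi\ne\1$, then $\xi^2\neq\1$ and $d(\xi^2)=d$, because $e$ is odd.
The usual relations between Gauss and Jacobi sums
\cite[Section 6.1]{Wa} then give
\begin{equation}\label{E:jac}
j(\xi)=-\sum_{x\in k_d\setminus\{0,1\}}\wt\xi\bigl(x(1-x)\bigr),
\qquad j(\xi)\,j(\xi^{-1})=q^d.
\end{equation}
It follows that $\xi\mapsto j(\xi)$ and $\chi\mapsto j[\chi]$ commute
with $\Omega_\Q$.

\begin{proposition}\label{P:J}
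For every $\chi\in R_D$, we have
$J^*(E/L,\chi)=(-1)^{\chi(1)}j[\chi]^{-1}$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{E:tau}
\tau^*(L,\chi)=(-1)^{\chi(1)}g[\chi].
\end{equation}
We may assume that $\chi$ is as in \eqref{E:cliff}. Use the same
element $c$ for $L_d$ as for $L$. The definitions show that $\tau^*$
takes the value $-1$ at every unramified linear character, and that,
whether or not $\lambda$ is ramified,
\[
\tau^*(L_d,\lambda)
=\sum_{x\in k_d^\times}\lambda(x)\,\varepsilon(\Tr_{k_d/k}x).
\]
The Artin symbol of a unit $x$ of $L_d$ multiplies
$\varpi^{1/(q^d-1)}$ by $\omega(x)^{-1}$. Its image in the
abelianisation of $D_d$ is thus represented by $Y^{1-q^d}\in I$, where
$Y^e=x$ in $k^c$. Hence $\lambda(x)=\wt\xi(x)$, and
$\tau^*(L_d,\lambda)=-g(\xi)$.

Like $\tau$, the functions $y$ and $z$ are inductive in degree zero
from $L_d$ to $L$. For $y$, this holds because
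$\det(-t\mid\Ind V^I)=\det(-t^d\mid V^I)$. For $z$, it holds because
the transfer corresponds to the inclusion
$L^\times\subseteq L_d^\times$. Since $\Ind_{D_d}^D\1$ is a sum of $d$
unramified linear characters, we obtain
\[
\tau^*(L,\chi)
=\frac{\tau^*(L_d,\lambda)}{\tau^*(L_d,\1)}\cdot\tau^*(L,\Ind_{D_d}^D\1)
=(-1)^dg(\xi),
\]
which is \eqref{E:tau}.

Now let $\chi$ be arbitrary. Squaring permutes the orbits, and the
multiplicity of $\xi^2$ in $(\psi_2\chi)|_I$ equals that of $\xi$ in
$\chi|_I$. Hence $g[\psi_2\chi]\,g[\chi]^{-2}=j[\chi]^{-1}$. As
$\psi_2\chi$ has the same degree as $\chi$, the result follows from
\eqref{E:tau}.
\end{proof}

\section{Units at the residue characteristic}\label{S:p}

Put $m=(e-1)/2$. The square root of the inverse different of $E/L$ and
the ring of integers of $E$ are
\[
A_E=\Pi^{-m}O_E=\bigoplus_{a=-m}^{m}O_{E_0}\Pi^a,\qquad
O_E=\bigoplus_{a=0}^{e-1}O_{E_0}\Pi^a.
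\]
The line $E_0\Pi^a$ is the $\theta^a$-eigenspace of $I$. It is stable
under $D$, since $t$ acts as the $q$-th power both on $I$ and on the
$e$-th roots of unity. Define an $LD$-automorphism $\alpha$ of $E$ by
letting it act on $E_0\Pi^a$ as $\varpi$ for $-m\le a<0$, and as $1$
for $0\le a\le m$. Since $\varpi O_{E_0}=\Pi^eO_{E_0}$, we have
\begin{equation}\label{E:alpha}
\alpha(A_E)=O_E.
\end{equation}
We form $\Det(\alpha)$ by viewing $E$ as a $\Q_pD$-module.

\begin{proposition}\label{P:p}
There exists $u\in\Z_pI^\times$ such that
$j[\chi]=\Det(\alpha)(\chi)\cdot\Det(u)(\chi)$ for all $\chi\in R_D$.
\end{proposition}

\begin{proof}
Put $S=\{\theta^{-1},\dots,\theta^{-m}\}$. The module
$E\otimes_{\Q_p}\Q_p^c$ is the direct sum of the spaces
$E\otimes_{E_0,\sigma}\Q_p^c$, where $\sigma$ runs over the
$\Q_p$-embeddings $E_0\to\Q_p^c$, and $D/I$ permutes these spaces
freely. Let $\Sigma$ contain one extension to $E_0$ of each
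$\Q_p$-embedding of $L$. Then
\[
E\otimes_{\Q_p}\Q_p^c\simeq
\bigoplus_{\sigma\in\Sigma}\ \bigoplus_{\eta\in\Irr(I)}
\Ind_I^D(\sigma\circ\eta),
\]
and $\alpha$ acts on the summand indexed by $(\sigma,\eta)$ as
$\sigma(\varpi)$ if $\eta\in S$, and as $1$ otherwise. Hence
\[
\Det(\alpha)(\chi)=\prod_{\sigma\in\Sigma}\prod_{\eta\in S}
\sigma(\varpi)^{(\chi|_I,\,\sigma\circ\eta)}.
\]
This depends only on $\chi|_I$. It therefore equals $b[\chi]$, where
$b(\xi)$ is its value at any irreducible character containing $\xi$.
The function $b$ commutes with $\Omega_{\Q_p}$, because $\Det(\alpha)$
does.

Each $\sigma\in\Sigma$ acts on the residue field of $E_0$ as a
$p^i$-th power, and then $\sigma\circ\eta=\eta^{p^i}$. Each class of
$i$ modulo $f$ arises from exactly $1/\ord_p(\varpi)$ elements of
$\Sigma$. Using \eqref{E:cliff}, and writing $d=d(\xi)$, we find that
\[
\ord_pb(\xi)=\#\{\,0\le n<fd:\ \xi^{p^n}\in S\,\}.
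\]

Stickelberger's theorem \cite[Section 6.2]{Wa} states that the Gauss
sum of $\omega^{-h}$ over a field with $p^N$ elements has valuation
$\sum_{n=0}^{N-1}\{p^nh/(p^N-1)\}$. For $\xi=\theta^a$, it gives
\[
\ord_pj(\xi)=\sum_{n=0}^{fd-1}
\Bigl(2\Bigl\{\frac{p^na}{e}\Bigr\}-\Bigl\{\frac{2p^na}{e}\Bigr\}\Bigr).
\]
The $n$-th term is $1$ if $\{p^na/e\}>1/2$, that is, if
$\xi^{p^n}\in S$, and is $0$ otherwise. So $w:=j/b$ takes unit values.

Since $w$ commutes with $\Omega_{\Q_p}$, the unit $w(\xi)$ lies in the
unramified extension $\Q_p(\xi)$ of $\Q_p$. This field has an
automorphism $\varphi$ of order $d$ with $\varphi\circ\xi=\xi^q$, and
$\varphi$ fixes $w(\xi)$ because $w$ is constant on orbits. The norm is
surjective on units in an unramified extension, and so
\[
w(\xi)=\prod_{i=0}^{d-1}\varphi^i(u_\xi)
\quad\text{for some }u_\xi\in\Z_p[\xi]^\times.
\]
As $p\nmid e$, we have $\Z_pI\simeq\prod_\xi\Z_p[\xi]$, where $\xi$
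runs over representatives of the $\Omega_{\Q_p}$-conjugacy classes in
$\Irr(I)$. Let $u\in\Z_pI^\times$ have components $u_\xi$. Then $n_u$
and $w$ agree on these representatives, and hence everywhere. Now
apply \eqref{E:nu}.
\end{proof}

\section{Units away from the residue characteristic}\label{S:l}

In this section we fix a prime $\ell\ne p$ and prove the following
result.

\begin{proposition}\label{P:l}
There exists $u\in\Z_\ell I^\times$ such that $j[\chi]=\Det(u)(\chi)$
for all $\chi\in R_D$.
\end{proposition}

We may assume that $e>1$. Let $C$ be the smooth projective curve over
$k^c$ with affine equation
\[
Y^e=X(1-X).
\]
The group $I=\mu_e(k^c)$ acts on $C$ by $s(X,Y)=(X,s^{-1}Y)$, with
quotient the $X$-line. As $e$ is odd, this tame covering is totally
ramified over $0$, $1$ and $\infty$, and it is unramified elsewhere.
Call the three ramified points $P_0$, $P_1$ and $P_\infty$. By the
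Riemann-Hurwitz formula, $C$ has genus $(e-1)/2$. The Frobenius
morphism $\Phi(X,Y)=(X^q,Y^q)$ fixes the three points, and satisfies
$\Phi\circ s=s^q\circ\Phi$.

Let $B=\Pic^0(C)$, which is a torsion group, and put
\[
M:=\Hom(B,\Q_\ell/\Z_\ell).
\]
This is the $\Z_\ell$-dual of the Tate module of the Jacobian of $C$,
and so is free of rank $e-1$ over $\Z_\ell$. A non-constant morphism
$\beta:C\to C$ acts on $B$ by push-forward, and on $M$ by
precomposition. Weil's trace formula (see \cite[Proposition 11.2]{Mi})
states that if the derivative of $\beta$ is different from $1$ at every
fixed point, then
\begin{equation}\label{E:weil}
\Tr(\beta\mid M)=1+\deg\beta-\#\{P\in C(k^c):\beta(P)=P\}.
\end{equation}

\begin{lemma}\label{L:eigen}
We have $M\otimes\Q_\ell^c=\bigoplus_{\xi\neq\1}M_\xi$, where $M_\xi$
is a line on which $I$ acts through $\xi$. Moreover
$\Phi M_\xi\subseteq M_{\xi^q}$, and $\Phi^{d(\xi)}$ acts on $M_\xi$ as
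multiplication by $j(\xi)$.
\end{lemma}

\begin{proof}
An element $s\ne1$ of $I$ has three fixed points, and \eqref{E:weil}
applies to it because its order is prime to $p$. So
$\Tr(s\mid M)=-1$, and the character of $M$ is the regular character
minus $\1$. On $M$ we have $s\Phi=\Phi s^q$, whence
$\Phi M_\xi\subseteq M_{\xi^q}$.

Let $\xi\ne\1$ and $d=d(\xi)$. The morphism $s^{-1}\circ\Phi^d$ has
degree $q^d$ and derivative zero. Its fixed points are $P_0$, $P_1$,
$P_\infty$, and the points $(X,Y)$ with $X\in k_d\setminus\{0,1\}$ and
$Y^{1-q^d}=s$. Since $\sum_s\xi(s)=0$, the eigenvalue of $\Phi^d$ on
$M_\xi$ is
\[
\frac1e\sum_{s\in I}\xi(s)\Tr(s^{-1}\circ\Phi^d\mid M)
=-\frac1e\sum_{X\in k_d\setminus\{0,1\}}\ \sum_{Y^e=X(1-X)}\xi(Y^{1-q^d}).
\]
By Definition \ref{D:jac} and \eqref{E:jac}, this equals $j(\xi)$.
\end{proof}

For a subgroup $H$ of $I$, we write $M_H$ for the module of
$H$-coinvariants, and $N_H$ for the sum of the elements of $H$.

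\begin{lemma}\label{L:cyclic}
The $\Z_\ell I$-module $M$ is cyclic, and $\Phi$ acts trivially on
$M_I$.
\end{lemma}

\begin{proof}
Let $\delta\in B$ be the class of $P_0-P_\infty$. We claim that, for
each subgroup $H=\langle h\rangle$ of $I$,
\begin{equation}\label{E:amb}
B^H=N_HB+\Z\delta.
\end{equation}
Let $\fd$ be a divisor representing a class in $B^H$, and write
$h\fd-\fd=\dv(\phi)$. The $H$-norm of $\phi$ is a constant, which we
may take to be $1$ after rescaling $\phi$. By Hilbert's Theorem 90 we
have $\phi=\phi'/h\phi'$ for some function $\phi'$, and then
$\fd+\dv(\phi')$ is $H$-invariant. Now $H$ acts freely away from
$P_0$, $P_1$ and $P_\infty$. An invariant divisor of degree zero is
therefore the norm of a divisor of degree zero plus an integral
combination of $P_0-P_\infty$ and $P_1-P_\infty$. Since
$\dv(Y)=P_0+P_1-2P_\infty$, this proves \eqref{E:amb}.

By duality, $M_H=\Hom(B^H,\Q_\ell/\Z_\ell)$, and
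\[
\ker(N_H:M_H\to M)=\Hom(B^H/N_HB,\Q_\ell/\Z_\ell).
\]
By \eqref{E:amb}, this kernel is a finite cyclic group on which $I$
and $\Phi$ act trivially. Lemma \ref{L:eigen} shows that $N_IM=0$.
Taking $H=I$, we conclude that $M_I$ is cyclic and that $\Phi$ acts
trivially on it.

Next write $I=H\times H'$, where $H$ is the Sylow $\ell$-subgroup. The
ring $\Z_\ell H'$ is a product of discrete valuation rings, and $M_H$
splits into components accordingly. The component on which $H'$ acts
trivially is $M_I$, which is cyclic. On every other component $N_H$ is
injective. Such a component is thus torsion-free, and it has rank one
over its valuation ring by Lemma \ref{L:eigen}. Hence $M_H$ is cyclic
over $\Z_\ell H'$. The kernel of $\Z_\ell I\to\Z_\ell H'$ lies in the
Jacobson radical, and so $M$ is cyclic by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:l}]
Let $x$ generate $M$ over $\Z_\ell I$. Since $\Phi x-x$ maps to zero in
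$M_I$, we may write
\[
\Phi x=ux,
\]
where $u\in\Z_\ell I$ has augmentation $1$. Thus $n_u(\1)=1=j(\1)$.

For $\xi\ne\1$, the component $x_\xi$ of $x$ in $M_\xi$ is non-zero,
and comparing components gives $\Phi x_\xi=\xi^q(u)\,x_{\xi^q}$. Going
once round the orbit of $\xi$, we find that
$\Phi^{d(\xi)}x_\xi=n_u(\xi)\,x_\xi$. So $n_u(\xi)=j(\xi)$, by Lemma
\ref{L:eigen}.

By \eqref{E:jac}, each $j(\xi)$ is an $\ell$-adic unit, and hence so is
each $\xi(u)$. Multiplication by $u$ on $\Z_\ell I$ has determinant
$\prod_\xi\xi(u)$, and so $u\in\Z_\ell I^\times$. The result follows
from \eqref{E:nu}.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We return to a tame $G$-Galois algebra $F_\pi/F$ for which $A_\pi$
exists. For each finite place $v$ of $F$ we have
$F_\pi\otimes_FF_v\simeq\Ind_{D_v}^GE_v$, where $E_v/F_v$ is a tame
Galois extension of fields with group $D_v\subseteq G$ and odd
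ramification index. The completions of $O_\pi$ and $A_\pi$ at $v$ are
induced from $O_{E_v}$ and $A_{E_v}$. For $\chi\in R_G$, we apply the
preceding sections to $E_v/F_v$ and set
\[
J^*_v(\chi):=J^*(E_v/F_v,\chi|_{D_v}),\qquad j_v(\chi):=j[\chi|_{D_v}].
\]
Then $j_v\in\cH(\Q)$, and $j_v=1$ if $v$ is unramified. Symplectic
characters are real-valued and have even degree, so Proposition
\ref{P:J} gives
\begin{equation}\label{E:symp}
J^*_v(\chi)=j_v(\chi)^{-1}\in\R^\times\qquad(\chi\in\Symp(G)).
\end{equation}

\begin{definition}[{\cite[Definitions 8.3 and 8.5]{ABCK}}]\label{D:class}
Define $h_\infty\in\cH(\R)$ on $\Irr(G)$ by
\[
h_\infty(\chi)=
\begin{cases}
\prod_{v\nmid\infty}\sgn J^*_v(\chi)&\text{if $\chi\in\Symp(G)$;}\\
1&\text{otherwise.}
\end{cases}
\]
Then $\cJ^*_\infty(F_\pi/F)\in\Cl(\Z G)$ is the class represented by
the element with component $h_\infty$ at $\infty$ and component $1$ at
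every prime.
\end{definition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\alpha_v$ be the automorphism of $E_v$ defined in Section
\ref{S:p}; it is the identity if $v$ is unramified. For each prime
$\ell$, put
\[
\alpha_\ell:=\bigoplus_{v\mid\ell}\Ind_{D_v}^G\alpha_v,
\]
and put $\alpha_\infty=1$. By \eqref{E:alpha}, $\alpha_\ell$ carries
$A_\pi\otimes\Z_\ell$ onto $O_\pi\otimes\Z_\ell$. Set
$j_\pi:=\prod_vj_v\in\cH(\Q)$. Theorem \ref{T:hom}(a) and (b) show that
$(A_\pi)-(O_\pi)$ is represented by
\[
\bigl(j_\pi\cdot\Det(\alpha_\ell)^{-1}\bigr)_{\ell\le\infty}.
\]

If $\ell$ is a prime, apply Proposition \ref{P:p} at the places
$v\mid\ell$ and Proposition \ref{P:l} at the ramified places
$v\nmid\ell$. Together with \eqref{E:ind}, they show that the component
at $\ell$ lies in $\Det(\Z_\ell G^\times)$.

The component at $\infty$ is $j_\pi$. By \eqref{E:symp}, the function
$j_\pi h_\infty^{-1}$ is positive on $\Symp(G)$, and so it lies in
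$\Det(\R G^\times)$ by Theorem \ref{T:hom}(c). Hence
$(A_\pi)-(O_\pi)=\cJ^*_\infty(F_\pi/F)$.
\end{proof}

\section{Proofs of Proposition \ref{P:sign} and Theorem \ref{T:ce}}\label{S:ce}

\begin{proof}[Proof of Proposition \ref{P:sign}]
We use the notation of Section \ref{S:sums} for $E_v/F_v$. By
\eqref{E:cliff}, $r_v(\chi)$ is the sum of the multiplicities
$(\chi|_I,\xi)$ over representatives $\xi\ne\1$ of the orbits. As
$\chi$ is real-valued, inversion preserves these multiplicities. By
\eqref{E:jac}, a pair of distinct, mutually inverse orbits contributes
a power of $q$ to $j_v(\chi)$, and it contributes an even number to
$r_v(\chi)$. In view of \eqref{E:symp}, it remains to show that
$j(\xi)<0$ if $\xi\neq\1$ lies in the same orbit as $\xi^{-1}$.

This is a classical computation of Stickelberger. We have $d(\xi)=2n$
and $\xi^{q^n+1}=\1$ for some $n$, so $\wt\xi$ is trivial on
$k_n^\times$. The sum of $\varepsilon\circ\Tr_{k_{2n}/k}$ over a coset
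of $k_n^\times$ in $k_{2n}^\times$ equals $-1$, except on the single
coset $x_0k_n^\times$ killed by $\Tr_{k_{2n}/k_n}$, where it equals
$q^n-1$. Hence $g(\xi)=-q^n\wt\xi(x_0)$. Since $x_0^2\in k_n^\times$
and $\wt\xi$ has odd order, we have $\wt\xi(x_0)=1$. The same applies
to $\xi^2$, and so $j(\xi)=-q^n$.
\end{proof}

\begin{remark}
The proof shows that $J_v^*(\chi)$ is rational for $\chi\in\Symp(G)$,
so its sign is the same at all infinite places of $\Q^c$. If $D_v$ is
abelian, the ramified constituents of $\chi|_{D_v}$ occur in complex
conjugate pairs, and $r_v(\chi)$ is even. We thus recover the theorem
of Caputo and Vinatier.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:ce}]
As in \cite[Section 10]{ABCK}, we use a construction of Fr\"ohlich
\cite{Fr74}. Let $K/F$ be an unramified cyclic extension of degree $4$,
with quadratic subextension $K_0/F$. Suppose that $\ell\equiv3\pmod 4$
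divides neither the discriminant nor the class number of $K_0$. Then
\[
\Gal(K_0(\mu_\ell)/F)=\Gal(K_0/F)\times(\Z/\ell\Z)^\times.
\]
Let $K'$ be obtained from $K_0(\mu_\ell)$ by adjoining the $\ell$-th
roots of all units of $K_0$. Since $[K':K_0(\mu_\ell)]$ is odd, the
involution that is non-trivial on $K_0$ and inverts $\mu_\ell$ lifts to
an involution in $\Gal(K'/F)$. By the Chebotarev density theorem, this
lift is a Frobenius element for infinitely many primes $\fp\nmid\ell$
of $F$.

Such a prime is inert in $K_0$, and hence in $K$, and it has norm
$N\fp\equiv-1\pmod\ell$. The prime $\fP=\fp O_{K_0}$ splits completely
in $K'$, so every unit of $K_0$ is an $\ell$-th power modulo $\fP$.
Modulo $\ell$-th powers, the ray class group of $K_0$ of modulus $\fP$
therefore coincides with $(O_{K_0}/\fP)^\times$. This common quotient
has order $\ell$, and $\Gal(K_0/F)$ acts on it by inversion. Its class
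field $K''$ is thus dihedral of degree $2\ell$ over $F$, and
$F_\pi:=KK''$ has Galois group $G=H_{4\ell}$ over $F$. Only $\fp$
ramifies in $F_\pi$. Its ramification index is $\ell$, and its
decomposition group is $G$. So $F_\pi/F$ is tame, $A_\pi$ exists, and
Proposition \ref{P:sign} gives $h_\infty(\chi)=-1$ for every
$\chi\in\Symp(G)$.

By Theorem \ref{T:main}, it remains to show that
$\cJ^*_\infty(F_\pi/F)\ne0$ (cf. \cite[Chapter II, Proposition
4.4]{Fr83}). Suppose otherwise. By Theorem \ref{T:hom}, there is then
an $h\in\cH(\Q)$ that is negative on $\Symp(G)$ and lies in
$\Det(\Z_pG^\times)$ for every prime $p$. The values of $h$ are
algebraic units. If $\rho$ is a linear character of $G$ of order $4$,
then $h(\rho)\in\Z[\sqrt{-1}]^\times$, and so $h(\rho+\bar\rho)=1$.

The character $\rho+\bar\rho$ is induced from the quadratic character
of the cyclic subgroup of order $2\ell$. The $(\ell-1)/2$ members of
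$\Symp(G)$ are induced from the faithful linear characters of that
subgroup. These are congruent to the quadratic character modulo the
maximal ideal of the valuation ring of $\Q_\ell^c$. As
$h\in\Det(\Z_\ell G^\times)$, it follows that
$h(\chi)\equiv h(\rho+\bar\rho)=1$ for all $\chi\in\Symp(G)$. Hence
$\prod_{\chi\in\Symp(G)}h(\chi)$ is a unit of $\Z$ congruent to $1$
modulo $\ell$, and so equals $1$. But it is a product of an odd number
of negative factors, which is a contradiction.
\end{proof}

\end{document}
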